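\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Aff{{\mathbb A}}
\def\X{{\mathfrak X}}
\def\SO{\mathrm{SO}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\ba{{\mathbf a}}
\def\al{\alpha}
\def\la{\lambda}
\def\ep{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Bott-Samelson schemes and arithmetic Chern numbers]
{Bott-Samelson schemes and arithmetic Chern numbers of orthogonal
flag varieties}
\author{Claude}
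\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tamvakis' theorem that the natural arithmetic
Chern numbers of $\X=\SO_{2n}/B$ are rational. An induction over
Bott-Samelson schemes reduces these numbers to the integrals of $t^c$
and $t^c\log t$ over $[0,1]$. The proof is effective, and it applies
to every Schubert variety in $\X$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent
Let $\X=\SO_{2n}/B$ be the even orthogonal flag variety over $\Z$, and
let $E_1\subset\cdots\subset E_n$ be its tautological isotropic
bundles, with the metrics induced from $\C^{2n}$. The duals of the
successive quotients define classes $\wh{x}_1,\ldots,\wh{x}_n$ in the
arithmetic Chow ring of Gillet and Soul\'e \cite{GS}. Tamvakis
\cite[Thm.\ 2]{T5} showed how to compute the arithmetic degree of any
monomial of degree $n^2-n+1$ in these classes, and proved that it is a
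rational number. The purpose of this paper is to obtain that theorem
directly from the inductive definition of heights.

We know of two earlier proofs. The one in \cite{T5}, like those for
types A and C in \cite{T2,T4}, lifts the relations in the Borel
presentation of the Chow ring to the arithmetic Chow ring. It uses
arithmetic Chern classes of bundles of higher rank, the calculations of
Bott-Chern forms in \cite{T1,T2}, the curvature matrices of Griffiths
and Schmid \cite{GrS}, and a relation special to type D which is taken
from \cite{T3}. Alternatively, one can polarize the formula of Kaiser
and K\"ohler \cite{KK} for the height of $\X$ with respect to an ample
line bundle. That formula is derived from the Jantzen sum formula and
the arithmetic Hilbert-Samuel theorem. Each approach has a further
output which we do not recover, namely the structure of the arithmetic
Chow ring in the first case and a closed formula in the second.

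Our argument needs none of these tools. On a Bott-Samelson scheme, a
homogeneous line bundle has a rational section whose divisor is an
integer combination of smaller Bott-Samelson schemes. The complex points
off the boundary form a product of unit discs, on which the norm of the
section is a monomial in the functions $\rho_j=(1-|z_j|^2)^{1/2}$ and
the Chern forms are polynomial in $z_j$, $\ov{z}_j$, $\rho_j$ and their
differentials. Each step of the induction therefore contributes an
elementary integral with a rational value.

The ingredients are known. Heights were computed by means of an explicit
section for projective spaces in \cite{BoGS} and for certain
hypersurfaces, including quadrics, in \cite{CM}. The schemes we use come
from Bott and Samelson \cite{BS} and Demazure \cite{D}, and the divisor
of our section is given by a familiar version of Chevalley's formula
(see \cite{D,AS}). Up to a change of variable in each factor, the disc
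coordinates and the formula for the norm are those of Lu
\cite[Thms.\ 2.1 and 2.5]{Lu}, who points to earlier work of Soibelman
and Pickrell. What we add is the observation that these coordinates make
the rationality of the archimedean terms evident.

We fix notation and recall two basic properties of heights in \S
\ref{prelims}. The section is constructed in \S \ref{bs}, and the
integrals are evaluated in \S \ref{curv}. Section \ref{ait} contains the
recursion, the theorem, and some examples.

\section{Preliminary definitions}
\label{prelims}

\subsection{The orthogonal group}
\label{group}
Let $e_1,\ldots,e_{2n}$ be the standard basis of $\Z^{2n}$, and let
$G=\SO_{2n}$ be the split special orthogonal group scheme over $\Z$ of
the quadratic form $\sum_{l=1}^n y_ly_{2n+1-l}$. Write $B$ for its upper
triangular Borel subgroup, $T$ for its diagonal torus, and $K$ for the
group of unitary matrices in $G(\C)$. The $l$-th diagonal entry is a
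character $\ep_l$ of $B$, and the character group of $B$, or of $T$, is
$\Lambda=\Z\ep_1\oplus\cdots\oplus\Z\ep_n$.

The simple roots are the characters $\al=\ep_k-\ep_l$, where $(k,l)$ is
one of the pairs $(1,2),\ldots,(n-1,n),(n-1,n+1)$; there are none if
$n=1$. For each of them define $\phi_\al:\SL_2\to G$ by letting
$\phi_\al(A)$ act as $A$ on $(e_k,e_l)$, as ${}^tA^{-1}$ on
$(e_{2n+1-k},e_{2n+1-l})$, and trivially on the other basis vectors.
Every entry of $\phi_\al(A)$ is $0$, $1$, or an entry of $A$ up to sign,
and $\phi_\al(\SU(2))\subset K$. The coroot $\al^\vee$ is the
restriction of $\phi_\al$ to the diagonal matrices, and
$\dot{s}_\al=\phi_\al\smat{0}{-1}{1}{0}$ represents the reflection
$s_\al\la=\la-\langle\la,\al^\vee\rangle\al$ in the Weyl group $W$.

\subsection{Hermitian line bundles}
The scheme $\X=G/B$ is smooth and projective over $\Z$, of relative
dimension $n^2-n$. For $\la\in\Lambda$, let $L_\la$ be the line bundle
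on $\X$ whose local sections are the functions $f$ on open subsets of
$G$ with $f(gb)=f(g)\la(b)$ for $b\in B$. The group $K$ acts
transitively on $\X(\C)$ and $|\la|=1$ on $K\cap B(\C)$, so the rule
\begin{equation}
\label{metric}
\|f\|(gB)=|f(g)| \qquad (g\in K)
\end{equation}
defines a hermitian line bundle $\ov{L}_\la$. Clearly
$\ov{L}_{\la+\mu}=\ov{L}_\la\otimes\ov{L}_\mu$.

The fiber of the tautological bundle $E_l$ at $gB$ is spanned by
$ge_1,\ldots,ge_l$. Give $Q_l=E_l/E_{l-1}$ the metric induced by the
standard one on $\C^{2n}$. Sending a local section $\xi$ of $Q_l^*$ to
the function $g\mapsto\xi(ge_l)$ identifies $Q_l^*$ with $L_{\ep_l}$.
This is an isometry, because $ge_l$ is a unit vector orthogonal to
$E_{l-1}$ when $g\in K$. The classes considered in \cite{T5} are thus
\begin{equation}
\label{xhat}
\wh{x}_l=-\wh{c}_1(\ov{Q}_{n+1-l})=\wh{c}_1(\ov{L}_{\ep_{n+1-l}}),
\qquad 1\leq l\leq n.
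\end{equation}

\subsection{Heights}
\label{heights}
Let $\ov{M}_0,\ldots,\ov{M}_r$ be hermitian line bundles on a smooth
projective scheme over $\Z$, and let $Y$ be a cycle of dimension $r+1$
on that scheme. We abbreviate the height
$\wh{\deg}(\wh{c}_1(\ov{M}_0)\cdots\wh{c}_1(\ov{M}_r)\,|\,Y)$ to
$(\ov{M}_0\cdots\ov{M}_r\,|\,Y)$. It is additive in $Y$, and when $Y$ is
the whole scheme it is the arithmetic degree of the product of the
$\wh{c}_1(\ov{M}_j)$. We require two standard facts \cite[\S 2.3]{BoGS}
(see also \cite[\S 1]{Mo}). In both, $Z$ is an integral scheme, smooth
and projective of relative dimension $r$ over $\Z$.

\medskip

(H1) If the $\ov{M}_j$ are bundles on $Z$ and $\sigma$ is a nonzero
rational section of $M_0$, then
\[
(\ov{M}_0\cdots\ov{M}_r\,|\,Z)=(\ov{M}_1\cdots\ov{M}_r\,|\,\dv\sigma)
-\int_{Z(\C)}\log\|\sigma\|\;c_1(\ov{M}_1)\wedge\cdots\wedge
c_1(\ov{M}_r).
\]
If $Z=\Spec\Z$ and $\sigma$ generates $M_0$, this reads
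$(\ov{M}_0\,|\,Z)=-\log\|\sigma\|$.

\medskip

(H2) If $q$ is a morphism from $Z$ to the scheme carrying the
$\ov{M}_j$, and $q$ is birational onto its image $Y$, then
$(q^*\ov{M}_0\cdots q^*\ov{M}_r\,|\,Z)=(\ov{M}_0\cdots\ov{M}_r\,|\,Y)$.

\section{Bott-Samelson schemes}
\label{bs}

\subsection{}
\label{bsdef}
The facts in this subsection are classical and hold over $\Z$; see
\cite{D} and \cite[II.1, II.13]{Ja}. For a simple root $\al$, let
$P_\al\supset B$ be the corresponding minimal parabolic subgroup. There
is an isomorphism $P_\al/B\cong\PP^1$ which takes $\phi_\al(A)B$ to the
line spanned by the first column of $A$.

A {\em word} is any sequence $\ba=(\al_1,\ldots,\al_r)$ of simple roots,
not necessarily reduced. We write $\ba(j)$ for the word obtained by
omitting $\al_j$. The Bott-Samelson scheme of $\ba$ is
\[
Z_\ba=(P_{\al_1}\times\cdots\times P_{\al_r})/B^r,
\]
where $(b_1,\ldots,b_r)$ sends $(p_1,\ldots,p_r)$ to
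$(p_1b_1,b_1^{-1}p_2b_2,\ldots,b_{r-1}^{-1}p_rb_r)$. The quotient map is
a locally trivial $B^r$-bundle. Define $q_\ba:Z_\ba\to\X$ by
$[p_1,\ldots,p_r]\mapsto p_1\cdots p_rB$. The empty word gives
$\Spec\Z$, mapped to the base point of $\X$.

\medskip

(a) Forgetting $p_r$ makes $Z_\ba$ a locally trivial bundle over
$Z_{\ba(r)}$ with fiber $P_{\al_r}/B$. The scheme $Z_\ba$ is integral,
smooth and projective of relative dimension $r$ over $\Z$.

\medskip

(b) The condition $p_j\in B$ defines a prime divisor $D_j$ in $Z_\ba$.
Absorbing $p_j$ into $p_{j+1}$, or dropping it if $j=r$, gives an
isomorphism $D_j\cong Z_{\ba(j)}$ over $\X$.

\medskip

(c) If $w=s_{\al_1}\cdots s_{\al_r}$ has length $r$, then $q_\ba$ is
birational onto the Schubert variety $Y_w$, the closure of $BwB/B$. For
the longest element $w_0$ of $W$ we have $Y_{w_0}=\X$.

\subsection{}
\label{sect}
Let $u_\al(t)=\phi_\al\smat{1}{t}{0}{1}$. The map
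$(t,b)\mapsto u_\al(t)\dot{s}_\al b$ is an isomorphism of
$\Aff^1\times B$ onto $P_\al\ssm B$. For $\la\in\Lambda$ we may therefore
define an invertible function $f=f_{\al,\la}$ on $P_\al\ssm B$ by
$f(u_\al(t)\dot{s}_\al b)=\la(b)$. It satisfies
\begin{equation}
\label{equiv}
f(b'pb)=(s_\al\la)(b')\,f(p)\,\la(b)\qquad (b,b'\in B).
\end{equation}
The dependence on $b$ is clear. It suffices to check the dependence on
$b'$ for the three factors of $B$: the torus $T$, the image of $u_\al$,
and the unipotent radical of $P_\al$. For $\tau\in T$ we have
$\tau u_\al(t)\dot{s}_\al=
u_\al(\al(\tau)t)\dot{s}_\al(\dot{s}_\al^{-1}\tau\dot{s}_\al)$. The
second factor only translates $t$. The third is normal in $P_\al$ and
lies in the kernel of $\la$.

Next, in $\SL_2$ we have
$\smat{a}{b}{c}{d}=\smat{a/c}{-1}{1}{0}\smat{c}{d}{0}{1/c}$ whenever $c$
is invertible, and hence
\begin{equation}
\label{rankone}
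f_{\al,\la}\left(\phi_\al\mat{a}{b}{c}{d}\right)
=c^{\langle\la,\al^\vee\rangle}.
\end{equation}

Given a word $\ba$ and a character $\la$, set
\begin{equation}
\label{mj}
\la_j=s_{\al_{j+1}}\cdots s_{\al_r}\la \quad\text{and}\quad
m_j=\langle\la_j,\al_j^\vee\rangle\in\Z, \qquad 1\leq j\leq r.
\end{equation}

\begin{prop}
\label{secprop}
The function $\sigma(p_1,\ldots,p_r)=\prod_jf_{\al_j,\la_j}(p_j)$ is a
rational section of $q_\ba^*L_\la$, and $\dv\sigma=\sum_jm_jD_j$ on
$Z_\ba$.
\end{prop}
\begin{proof}
The sections of $q_\ba^*L_\la$ are the functions on $\prod_jP_{\al_j}$
which are multiplied by $\la(b_r)$ under the action of
$(b_1,\ldots,b_r)$. By (\ref{equiv}), $\sigma$ has this property, since
$\la_r=\la$ and $\la_j=s_{\al_{j+1}}\la_{j+1}$ for $j<r$. It is
invertible off the $D_j$, so its divisor has no other components, and
in particular no vertical ones. The elements
$\phi_{\al_j}\smat{1}{0}{c}{1}b$ form a neighborhood $\Aff^1\times B$ of
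$B=\{c=0\}$ in $P_{\al_j}$. There $f_{\al_j,\la_j}=c^{m_j}\la_j(b)$ by
(\ref{rankone}), so the order of $\sigma$ along $D_j$ is $m_j$.
\end{proof}

\section{Curvature of homogeneous line bundles}
\label{curv}

Let $\Delta\subset\C$ be the open unit disc. For $z\in\Delta$ put
$\rho=\sqrt{1-|z|^2}$ and
\[
\kappa_\al(z)=\phi_\al\mat{z}{-\rho}{\rho}{\ov{z}}\in K.
\]
Fix a word $\ba=(\al_1,\ldots,\al_r)$, and define smooth maps
$\Psi:\Delta^r\to Z_\ba(\C)$ and $g:\Delta^r\to K$ by
\[
\Psi=[\kappa_{\al_1}(z_1),\ldots,\kappa_{\al_r}(z_r)]
\qquad\text{and}\qquad
g=\kappa_{\al_1}(z_1)\cdots\kappa_{\al_r}(z_r).
\]
Thus $q_\ba\circ\Psi=gB$. By \S \ref{group}, the entries $g_{kl}$ of $g$
and their complex conjugates belong to the ring of functions
\[
R=\Z[z_1,\ov{z}_1,\rho_1,\ldots,z_r,\ov{z}_r,\rho_r].
\]
For $\mu\in\Lambda$, let $\omega_\mu$ be the pullback of the Chern form
$c_1(\ov{L}_\mu)$ under $q_\ba\circ\Psi$. It is additive in $\mu$.

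\begin{prop}
\label{coordprop}
The map $\Psi$ is an orientation preserving diffeomorphism onto the
complement of $\bigcup_jD_j(\C)$. Moreover, for $1\leq l\leq n$,
\begin{equation}
\label{formulas}
\|\sigma\|\circ\Psi=\prod_{j=1}^r\rho_j^{m_j}
\qquad\text{and}\qquad
\omega_{\ep_l}=\frac{i}{2\pi}\sum_{k=1}^{2n}dg_{kl}\wedge d\ov{g}_{kl}.
\end{equation}
\end{prop}
\begin{proof}
Assume the first assertion for $\ba(r)$. The representatives
$\kappa_{\al_j}(z_j)$ for $j<r$ trivialize the $\PP^1$-bundle of
\S \ref{bsdef}(a) smoothly over $\Delta^{r-1}$, and holomorphically on
each fiber. The complement of $\bigcup_jD_j(\C)$ becomes
$\Delta^{r-1}\times\C$, and $\Psi$ becomes
$(z_1,\ldots,z_{r-1},z_r/\rho_r)$. As $z\mapsto z/\rho$ is an
orientation preserving diffeomorphism $\Delta\to\C$, the assertion
follows by induction.

Since $g$ takes values in $K$, the formula for $\|\sigma\|$ follows from
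(\ref{metric}) and (\ref{rankone}).

The Chern connection of a subbundle or quotient bundle with the induced
metric is obtained from the ambient connection by orthogonal projection
\cite[Ch.\ I, \S 6]{Ko}. On $Q_l$, viewed as the orthogonal complement
of $E_{l-1}$ in $E_l$, it is therefore $d$ followed by orthogonal
projection. The pullback of $Q_l$ to $\Delta^r$ has the unit frame
$ge_l$, in which the connection form is $\sum_k\ov{g}_{kl}\,dg_{kl}$ and
the curvature is $\sum_kd\ov{g}_{kl}\wedge dg_{kl}$. Multiplying by
$-i/2\pi$ gives the Chern form of the dual bundle.
\end{proof}

\begin{prop}
\label{intprop}
For any $\mu_1,\ldots,\mu_r\in\Lambda$ and $1\leq j\leq r$, the integral
\[
I_{\ba,j}(\mu_1,\ldots,\mu_r)=
-\int_{\Delta^r}\log\rho_j\;\omega_{\mu_1}\wedge\cdots\wedge\omega_{\mu_r}
\]
is a rational number.
\end{prop}
\begin{proof}
On one disc, write $\theta=\arg z$ and
\[
\nu=\frac{i}{4\pi\rho}\,dz\wedge d\ov{z}=\frac{1}{2\pi}\,d\theta\wedge d\rho.
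\]
To integrate against $\nu$ is to average over $\theta$ and then
integrate over $0\leq\rho\leq1$. From
$2\rho\,d\rho=-\ov{z}\,dz-z\,d\ov{z}$ we get
\begin{equation}
\label{table}
\frac{i}{2\pi}\,dz\wedge d\ov{z}=2\rho\,\nu,\qquad
\frac{i}{2\pi}\,dz\wedge d\rho=-z\,\nu,\qquad
\frac{i}{2\pi}\,d\ov{z}\wedge d\rho=\ov{z}\,\nu.
\end{equation}
By (\ref{formulas}), the form
$\omega_{\mu_1}\wedge\cdots\wedge\omega_{\mu_r}$ is $(i/2\pi)^r$ times an
$R$-linear combination of products of $2r$ of the differentials $dz_k$,
$d\ov{z}_k$, $d\rho_k$. A disc has real dimension two, so a nonzero
product contains exactly two differentials from each disc. Hence
(\ref{table}) gives
\[
\omega_{\mu_1}\wedge\cdots\wedge\omega_{\mu_r}
=F\,\nu_1\wedge\cdots\wedge\nu_r \qquad\text{with } F\in R.
\]
The average of $z^a\ov{z}^b$ over $\theta$ is $(1-\rho^2)^a$ if $a=b$,
and zero otherwise. The average of $F$ over $\theta_1,\ldots,\theta_r$
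thus lies in $\Z[\rho_1,\ldots,\rho_r]$. It remains to note that for
integers $c_k\geq0$,
\begin{equation}
\label{calculus}
-\int_{[0,1]^r}\rho_1^{c_1}\cdots\rho_r^{c_r}\log\rho_j\;
d\rho_1\cdots d\rho_r=\frac{1}{c_j+1}\prod_{k=1}^r\frac{1}{c_k+1}.
\end{equation}
\end{proof}

\section{Arithmetic intersection numbers on $\SO_{2n}/B$}
\label{ait}

\subsection{The recursion}
For a word $\ba$ with $r$ letters and $\la,\mu_1,\ldots,\mu_r\in\Lambda$,
define
\[
h_\ba(\la,\mu_1,\ldots,\mu_r)=
(q_\ba^*\ov{L}_\la\cdot q_\ba^*\ov{L}_{\mu_1}\cdots
q_\ba^*\ov{L}_{\mu_r}\,|\,Z_\ba).
\]
Apply (H1) to the section $\sigma$ of Proposition \ref{secprop}. If $\ba$
is empty, then $\sigma=1$ is a generator of norm one, so
$h_\emptyset(\la)=0$. In general, (H2) and \S \ref{bsdef}(b) show that
the height of $D_j$ is $h_{\ba(j)}(\mu_1,\ldots,\mu_r)$. The $D_j(\C)$
have measure zero, so Proposition \ref{coordprop} computes the integral
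in (H1). The result is
\begin{equation}
\label{rec}
h_\ba(\la,\mu_1,\ldots,\mu_r)=\sum_{j=1}^rm_j
\left(h_{\ba(j)}(\mu_1,\ldots,\mu_r)+I_{\ba,j}(\mu_1,\ldots,\mu_r)\right),
\end{equation}
where the integers $m_j$ are given by (\ref{mj}).

\begin{thm}
\label{mainthm}
If $w\in W$ has length $r$ and $\mu_0,\ldots,\mu_r\in\Lambda$, then the
height $(\ov{L}_{\mu_0}\cdots\ov{L}_{\mu_r}\,|\,Y_w)$ is rational. In
particular,
\[
\wh{\deg}(\wh{x}_1^{k_1}\wh{x}_2^{k_2}\cdots\wh{x}_n^{k_n})\in{\mathbb Q}
\]
whenever the integers $k_1,\ldots,k_n\geq0$ have sum $n^2-n+1$.
\end{thm}
\begin{proof}
By (\ref{rec}), Proposition \ref{intprop}, and induction on the number
of letters, $h_\ba$ takes rational values for every word $\ba$. If $\ba$
is a reduced word for $w$, then (H2) and \S \ref{bsdef}(c) identify the
height in question with $h_\ba(\mu_0,\ldots,\mu_r)$. For the last
statement, take $w=w_0$ and use (\ref{xhat}).
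\end{proof}

The pluri-Pl\"ucker embedding of $\X$ corresponds to the hermitian line
bundle $\bigotimes_{l=1}^n\det\ov{E}_l^*=\ov{L}_\la$, where
$\la=\sum_{l=1}^n(n+1-l)\ep_l$. So the projective height of $\X$ is
rational, as shown in \cite{KK,T5}, and the same holds for each $Y_w$.

\subsection{Computations}
The proof is an algorithm. One multiplies the matrices
$\kappa_{\al_j}(z_j)$, reads off the Chern forms from (\ref{formulas}),
integrates using (\ref{table}) and (\ref{calculus}), and substitutes in
(\ref{rec}).

\begin{example}
For a word with the single letter $\al$ we have
$\omega_\mu=2\langle\mu,\al^\vee\rangle\rho\,\nu$, and hence
$h_{(\al)}(\la,\mu)=
\frac12\langle\la,\al^\vee\rangle\langle\mu,\al^\vee\rangle$.
\end{example}

\begin{example}
Let $n=2$ and $\ba=(\ep_1-\ep_2,\ep_1+\ep_2)$, a reduced word for $w_0$.
Then $\omega_{\ep_1}=2\rho_1\nu_1+2\rho_2\nu_2$ and
$\omega_{\ep_2}=-2\rho_1\nu_1+2\rho_2\nu_2$, so that
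$I_{\ba,j}(\ep_1,\ep_1)=1$ and $I_{\ba,j}(\ep_2,\ep_2)=-1$ for $j=1,2$.
The pair $(m_1,m_2)$ is $(1,1)$ for $\la=\ep_1$ and $(-1,1)$ for
$\la=\ep_2$. We find
\[
\wh{\deg}(\wh{x}_2^3)=3,\qquad
\wh{\deg}(\wh{x}_1^2\wh{x}_2)=-1,\qquad
\wh{\deg}(\wh{x}_1\wh{x}_2^2)=\wh{\deg}(\wh{x}_1^3)=0.
\]
The relations in \cite[\S 4.3]{T5} give the same four values.
\end{example}

\begin{example}
Let $n\geq3$, $\ba=(\ep_2-\ep_3,\ep_1-\ep_2)$, and $\la=\ep_1$. Here
$m_1=m_2=1$ and $ge_1=z_2e_1+z_1\rho_2e_2+\rho_1\rho_2e_3$, which gives
$\omega_{\ep_1}^2=8\rho_1\rho_2^3\,\nu_1\wedge\nu_2$. Therefore
\[
h_\ba(\ep_1,\ep_1,\ep_1)=
\left(\frac12+\frac12\right)+\left(0+\frac14\right)=\frac54.
\]
The line $E_1$ maps $Z_\ba$ birationally onto $\PP^2$, and $5/4$ is the
known height of the projective plane for the Fubini-Study metric
\cite{BoGS}.
\end{example}

\end{document}
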